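\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\q}{\mathrm{q}}
\newcommand{\lolli}{\multimap}
\newcommand{\qcase}{\mathtt{qcase}}
\newcommand{\meas}{\mathtt{meas}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Cone}{\mathcal{K}}
\newcommand{\smap}{\mathcal{S}}
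\newcommand{\dbl}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ev}{ev}

\title{The Expressive Power of Linear Coherent Control:\\ an Exact Characterization and an Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum circuits with quantum control (\textbf{QC-QC}s) are the standard circuit model for indefinite causal orders. Barsse, P\'echoux and Perdrix showed that their linear $\lambda$-calculus expresses the \textbf{QC-QC}s that record the entire order of their calls, and left the general case open. We determine exactly which supermaps this language expresses. They are the \emph{nested} \textbf{QC-QC}s, a class with a semidefinite description. It contains every \textbf{QC-QC} with $N$ input channels if and only if $N\leq 2$; already the Grenoble process on three qubit channels is missing. We then measure the gap. Every \textbf{QC-QC} has an exact implementation with a success flag that succeeds with probability $1/(N-1)!$, and this constant is optimal. Indeed, some \textbf{QC-QC} passes with certainty a test that no program passes with probability above $1/(N-1)!+\varepsilon$. For channels of fixed width, the worst-case success probability is $2^{-\Theta(N)}$. Finally, no family of primitive \textbf{QC-QC}s of bounded arity closes the gap: when all those with fewer than $N$ inputs are added to the language, the optimal constant is exactly $1/(N-1)$.
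\end{abstract}

\section{Introduction}

\subsection{Context and Motivations}

A quantum process has an \emph{indefinite causal order} when it calls its input channels in a superposition of orders. The basic example is the quantum switch~\cite{CDPV}, where one qubit selects between the two compositions of two channels. Wechs et al.~\cite{WDAB} generalized it to \emph{quantum circuits with quantum control}, or \textbf{QC-QC}s. Such a circuit chooses the next channel coherently as it runs. It only has to remember the \emph{set} of channels already called, so different orders may interfere in the middle of the computation.

Barsse, P\'echoux and Perdrix~\cite{BPP} designed a linear higher-order language for these processes, with measurement and with a construct $\qcase$ for coherent control. Their main expressivity result is that every \textbf{QC-QC} \emph{with memory}, which remembers the \emph{list} of channels called, is the interpretation of a term. They leave the implementation of general \textbf{QC-QC}s open~\cite[Section~6]{BPP}. Hirata and Tsukada~\cite{HT} proved that the language stays within the \textbf{QC-QC}s. Thus it is known that
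\begin{equation}\label{eq:chain}
\text{\textbf{QC-QC}s with memory}\ \subseteq\ \text{definable supermaps}\ \subseteq\ \text{\textbf{QC-QC}s}.
\end{equation}
In this paper we identify the middle class, show that both inclusions are strict, and find the exact worst-case cost of implementing a general \textbf{QC-QC}.

\subsection{Overview}

The two branches of a $\qcase$ call the same channels, and the control qubit is released only when both have finished. A program can therefore erase the order of a group of calls only if it has committed to that group beforehand. A \textbf{QC-QC} needs no such commitment. One could hope to avoid it by using functions of higher order, or measurements that return functions. A logical relation shows that this is impossible.

To quantify the restriction we use a \textbf{QC-QC} that we call the \emph{relay}. In it, each channel names its successor and is told the name of its predecessor. We attach to a program a norm that measures how well it adds up the $N!$ orders coherently. Coherent control does not increase this norm. Running a group of $k$ channels and then the other $N-k$ gives a squared norm of at most $k!\,(N-k)!\leq (N-1)!$. The relay requires $(N-1)!^2$, and the ratio is our constant.

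\subsection{Summary of Contributions}

\subsubsection{Exact Expressivity}
A supermap is definable if and only if it is built from isometries and calls by sequential composition and direct sum, followed by a partial trace (Theorem~\ref{thm:exact}). This is a semidefinite condition on its process matrix (Proposition~\ref{prop:sdp}). Examples~\ref{ex:switch} and~\ref{ex:grenoble} separate the three classes in~\eqref{eq:chain}.

\subsubsection{Optimal Implementation of General QC-QCs}
Every \textbf{QC-QC} with $N$ inputs is implemented with probability $1/(N-1)!$, and no larger constant is possible (Theorem~\ref{thm:main}). The impossibility holds for approximate implementations too, and is witnessed by a context of the language. At every fixed width, the worst-case probability is $2^{-\Theta(N)}$ (Theorem~\ref{thm:width}).

\subsubsection{An Extension with Primitive QC-QCs}
Adding all \textbf{QC-QC}s with fewer than $N$ inputs as constants raises the optimal constant to exactly $1/(N-1)$. Constants of bounded arity leave it at $N^{-(1-o(1))N}$ (Theorem~\ref{thm:ext}).

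\subsection{Related Work}

The closest results are the two inclusions in~\eqref{eq:chain}. Hirata and Tsukada~\cite{HT} independently introduced an essentially equivalent language, for which they also prove adequacy and full abstraction. In~\cite{HT2} they use a causal model to exclude unrealizable processes from a pure calculus. The processes that we exclude are \textbf{QC-QC}s, and so satisfy these causality constraints.

The Grenoble process is due to Wechs et al.~\cite{WDAB} and was named in~\cite{VOKB}. Salzger~\cite{Salzger} observed that two switches in series can hide the full order from the global future; Example~\ref{ex:switch} rests on the same phenomenon. Grothus et al.~\cite{GAVB} describe \textbf{QC-QC}s by routed circuits. Mothe and Bavaresco~\cite{MB} simulate them on unitary inputs with $N^2$ calls in a fixed order. In our setting the inputs are arbitrary channels and each is called once.

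Several of our tools are standard. The logical relation uses orthogonality in the style of Girard~\cite{Girard} and of Hyland and Schalk~\cite{HS}. Proposition~\ref{prop:sdp} adapts the purification arguments of~\cite{CDP,WDAB}. Our test protects a register with a random unitary, as in quantum authentication~\cite{BCGST}. Theorem~\ref{thm:width} uses postselected teleportation, as in~\cite{CDPV}, and tensor products of dual solutions of semidefinite programs, as in~\cite{MS}.

\section{Programs and Supermaps}

All Hilbert spaces are finite-dimensional. We reorder tensor factors silently, and often omit identities on idle factors. We write $[N]=\{1,\dots,N\}$, and $\Ord(S)$ for the set of lists containing each element of $S$ once.

\subsection{Syntax and Type System}

We recall the linear language of~\cite{BPP}. Its types are
\[
\tA,\tB\ ::=\ \mathbf 1\mid \q\mid \tA\otimes\tB\mid \tA\lolli\tB .
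\]
Its terms include variables, $\lambda x.M$, $MM'$, $\pair{M,M'}$, $\mathtt{let}\ \pair{x,y}=M\ \mathtt{in}\ M'$, $\mathtt{()}$ and $M;M'$, typed as in multiplicative intuitionistic linear logic. There are constants $\ket0,\ket1:\q$, and $U:\q\lolli\q$ for every $2\times2$ unitary $U$. A term without $\meas$ is \emph{controllable}. The two branching constructs are typed by
\[
\frac{\Delta\vdash M:\q\qquad \Delta'\vdash M_0:\tA\qquad \Delta'\vdash M_1:\tA}
{\Delta,\Delta'\vdash \meas\ M\ \{0\to M_0\mid 1\to M_1\}:\tA}
\]
\[
\frac{\Delta\vdash M:\q\quad \Delta'\vdash M_0:\tA\lolli\q^n\quad \Delta'\vdash M_1:\tA\lolli\q^n\quad M_0,M_1\text{ controllable}}
{\Delta,\Delta'\vdash \qcase\ M\ \{0\to M_0\mid 1\to M_1\}:\tA\lolli\q^{n+1}}
\]

\subsection{Denotational Semantics}

Types denote Hilbert spaces: $[\mathbf 1]=\CC$, $[\q]=\CC^2$, $[\tA\otimes\tB]=[\tA]\otimes[\tB]$ and $[\tA\lolli\tB]=[\tA]^*\otimes[\tB]$. A term $\Delta\vdash M:\tA$ denotes a completely positive map $\sem M$ from $[\Delta]$ to $[\tA]$. A controllable term also denotes a linear map $[M]$. Constants have their usual meaning, and the $\lambda$-calculus is interpreted by the compact closed structure. Put $\dbl(f)=f(\cdot)f^\dagger$. The branching constructs are interpreted by
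\begin{align*}
[\qcase\ M\ \{\cdots\}]&=\Bigl(\sum_{b=0,1}\ket b\bra b\otimes[M_b]\Bigr)\circ([M]\otimes 1),\\
\sem{\qcase\ M\ \{\cdots\}}&=\dbl\Bigl(\sum_{b=0,1}\ket b\bra b\otimes[M_b]\Bigr)\circ(\sem M\otimes 1),\\
\sem{\meas\ M\ \{\cdots\}}&=\Bigl(\sum_{b=0,1}\dbl(\bra b)\otimes\sem{M_b}\Bigr)\circ(\sem M\otimes 1).
\end{align*}

As in~\cite{BPP}, we study the types
\begin{equation}\label{eq:type}
(\q^n\lolli\q^m)^{\otimes N}\lolli\q^{n'}\lolli\q^{m'}\qquad(N,n,m,n',m'\geq1).
\end{equation}
Let $I,O,P,F$ be the spaces of $n,m,n',m'$ qubits. A closed term of type~\eqref{eq:type} denotes an $N$-linear map that sends completely positive maps from $I$ to $O$ to a completely positive map from $P$ to $F$. We call such a supermap \emph{definable}. Subterms may have types of any order.

\subsection{Quantum Circuits with Quantum Control}

Let $S$ be a finite set of \emph{slots}, where slot $i$ has spaces $I_i$ and $O_i$. A \emph{process} $u:X\to Y$ over $S$ is a multilinear map that sends operators $A_i:I_i\to O_i$, for $i\in S$, to an operator $u(A):X\to Y$. By multilinearity it also acts on operators with \emph{side wires}, that is, with additional input and output factors. A process $u:P\to F\otimes E$ over $[N]$ determines a supermap $\smap_u$ by
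\[
\smap_u\bigl(\dbl(A_1),\dots,\dbl(A_N)\bigr)=\Tr_E\circ\,\dbl(u(A)).
\]

\begin{definition}[\textbf{QC-QC}~\cite{WDAB}]\label{def:qcqc}
Take memory spaces $Z_{K,l}$, possibly zero, for $K\subsetneq S$ and $l\in S\setminus K$. Put $X_\emptyset=X$, and $X_K=\bigoplus_{k\in K}O_k\otimes Z_{K\setminus\{k\},k}$ for $K\neq\emptyset$. Take isometries
\[
V_K:X_K\to\bigoplus_{l\in S\setminus K}I_l\otimes Z_{K,l}\quad(K\subsetneq S),\qquad V_S:X_S\to Y .
\]
Let $b_{K,l}:X_K\to X_{K\cup\{l\}}$ be the $l$-th component of $V_K$ followed by $A_l\otimes1$. For $\pi\in\Ord(S)$, let $b_\pi=\cdots b_{\{\pi_1\},\pi_2}\,b_{\emptyset,\pi_1}$. The process $w=V_S\sum_\pi b_\pi$ is a \emph{pure} \textbf{QC-QC}. A \textbf{QC-QC} is a supermap of the form $\smap_w$.\footnote{In~\cite{WDAB} the memory depends only on $|K|$, and the maps need only be isometric on reachable vectors. This gives the same class. Memories can be embedded in a common space. The span of the reachable vectors splits over the sets $K$, as one sees by taking $A_i=0$ for $i\notin K$. An isometry on a subspace extends once the next memory is enlarged.}
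\end{definition}

A pure \textbf{QC-QC} sends isometries to isometries and contractions to contractions, also with side wires, since each of its layers is then a direct sum of such maps. In a \textbf{QC-QC} \emph{with memory}~\cite{BPP}, the spaces and isometries are indexed by lists instead of sets. Its branches form a tree, and only the final isometry acts on several of them jointly.

\section{Expressivity}

\subsection{Nested Circuits}

\begin{definition}[Nested circuit]\label{def:nested}
\emph{Nested circuits} form the smallest class of processes such that:
\begin{itemize}
\item every isometry is nested over $\emptyset$, and every \emph{call} $A_i\otimes1_Z$ is nested over $\{i\}$;
\item if $u:X\to Y$ and $v:Y\to Z$ are nested over disjoint sets, then $v\circ u$ is nested over their union;
\item if $u$ and $v$ are nested over the same set, then so is $u\oplus v$.
\end{itemize}
A \emph{nested} \textbf{QC-QC} is a supermap $\smap_u$ with $u$ nested.
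\end{definition}

Nested circuits are closed under $u\mapsto u\otimes1_Z$, hence under tensor products over disjoint sets of slots. They are pure \textbf{QC-QC}s: for a direct sum, add the memories; for a composition, give zero memory to the steps that do not respect it.

\begin{theorem}[Exact expressivity]\label{thm:exact}
A supermap of type~\eqref{eq:type} is definable if and only if it is a nested \textbf{QC-QC}.
\end{theorem}

One direction is a direct translation. For the other, we purify measurements and define a logical relation by orthogonality with respect to nested circuits. The proofs for this section are in Appendix~\ref{app:exact}.

\subsection{Process Matrices}

Let $H_S=\bigotimes_{i\in S}I_i\otimes O_i$, and let $\tau_S=\Tr_{H_S}/\prod_{i\in S}\dim O_i$. For a process $u:X\to Y$ over $S$ and a vector $\psi\in Z\otimes X$, put
\[
u*\psi=\sum_{x,y}\ket{x,y}\otimes u\bigl((\ket{y_i}\bra{x_i})_{i\in S}\bigr)\psi\ \in\ H_S\otimes Z\otimes Y ,
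\]
where $x_i$ and $y_i$ run over the computational bases. The \emph{process matrix}~\cite{OCB} of $\smap_u$ is the marginal on $H_{[N]}\otimes P\otimes F$ of $u*\sum_p\ket p\ket p$. It determines $\smap_u$ and is determined by it.

We define cones $\Cone_S(Z)$ of positive operators on $H_S\otimes Z$. The cone $\Cone_\emptyset(Z)$ contains all positive operators, and $\Cone_{\{i\}}(Z)=\{R\otimes1_{O_i}\mid R\geq0\}$. For $|S|\geq2$,
\begin{equation}\label{eq:cone}
\Cone_S(Z)=\sum_{\substack{S=K\sqcup K'\\ K,K'\neq\emptyset}}
\bigl\{W\in\Cone_{K'}(H_K\otimes Z)\ \big|\ \tau_{K'}W\in\Cone_K(Z)\bigr\}.
\end{equation}

\begin{proposition}[Semidefinite characterization]\label{prop:sdp}
An operator $W\geq0$ is the process matrix of a nested \textbf{QC-QC} if and only if $\Tr_FW\in\Cone_{[N]}(P)$ and $\tau_{[N]}\Tr_FW=1_P$. In particular, the definable supermaps of each type~\eqref{eq:type} form a compact convex set.
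\end{proposition}

\subsection{Examples}

\begin{example}[A definable supermap that has no memory]\label{ex:switch}
Let $\mathtt{switch}$ and $\mathtt{discard}$ be the terms of~\cite{BPP} for the quantum switch and the trace, and let $H$ be the Hadamard gate. The term
\[
\lambda\pair{f,g,h}.\lambda t.\ \mathtt{let}\ \pair{c,s}=\mathtt{switch}\ \pair{f,g}\ (H\ket0)\ t\ \mathtt{in}\ \mathtt{discard}\ s;\ h\,c
\]
gives the control qubit of a switch to a third channel, as in~\cite{ABC}. It does not denote a \textbf{QC-QC} with memory.
\end{example}

\begin{example}[The Grenoble process is not definable]\label{ex:grenoble}
This \textbf{QC-QC}~\cite{WDAB} has three qubit slots. The first slot $k$ is chosen in uniform superposition and receives a fixed state $\ket\psi$. If it outputs $\ket b$, then slot $k+1+b\pmod 3$ receives $\ket b$. If that slot outputs $\ket c$, then the last slot receives $\ket c$, and $\ket{b\oplus c}$ is stored. At the end we discard the stored bit, the last output and the name of the last slot. The resulting supermap is not nested, and so is not a limit of nested supermaps. The same follows when the final registers are kept.
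\end{example}

\section{Implementing General QC-QCs}

\subsection{Flags and Tests}

A term \emph{implements $\smap$ with probability $p$} if it denotes a supermap $\smap'$ with one more output qubit, the \emph{flag}, such that
\[
\bra0\,\smap'(\mathcal A_1,\dots,\mathcal A_N)(\rho)\,\ket0=p\,\smap(\mathcal A_1,\dots,\mathcal A_N)(\rho)
\]
for all completely positive $\mathcal A_i$ and all $\rho$. Discarding the flag gives a definable supermap $p\smap+\smap''$, where $\smap''$ has a positive process matrix. For $p=1$ this matrix has trace zero, so $\smap$ is definable.

A \emph{test} consists of a state on $P\otimes J_0\otimes\dots\otimes J_N$, channels from $I\otimes J_i$ to $O$ for $i\in[N]$, and an effect on $F\otimes J_0$. The channels are put in the slots, the state is given as input, and the supermap \emph{passes} if the effect is observed. All channels are definable~\cite[Section~6]{BPP}, so a test is a context of the language. Product states span all states, so the probability of passing depends only on the values of the supermap on tuples of channels.

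\subsection{Main Result}

\begin{theorem}[Optimal implementation]\label{thm:main}
Let $N\geq1$.
\begin{enumerate}
\item Every \textbf{QC-QC} of type~\eqref{eq:type} is implemented with probability $1/(N-1)!$ by a term.
\item For every $\varepsilon>0$ there are widths $n,m,n',m'$, a \textbf{QC-QC} $\mathcal R$ of type~\eqref{eq:type} and a test, such that $\mathcal R$ passes with probability $1$ and every definable supermap passes with probability at most $1/(N-1)!+\varepsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}; the widths are polynomial in $N$ and $\log(1/\varepsilon)$. A term that implements $\mathcal R$ with probability $p$ passes the test with probability at least $p$ once its flag is discarded. So the constant in the first part is optimal, even if correctness is only required on trace-preserving inputs.

The theorem also settles approximation. Define the distance between two supermaps as the largest difference between their probabilities of passing a test. Over all widths, the supremum of the distance from an $N$-slot \textbf{QC-QC} to the definable supermaps is exactly
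\[
1-\frac1{(N-1)!}.
\]

\subsection{Channels of Fixed Width}

\begin{theorem}[Fixed width]\label{thm:width}
There is an absolute constant $c<1$ such that the following holds at every type~\eqref{eq:type}. Every \textbf{QC-QC} is implemented with probability $4^{-nN}$, and some \textbf{QC-QC} is not implemented with any probability above $c^{\lfloor N/3\rfloor}$.
\end{theorem}

With Theorem~\ref{thm:main}(1), it follows that all \textbf{QC-QC}s of a given type are definable if and only if $N\leq2$. The proof, in Appendix~\ref{app:width}, applies a product rule to copies of the Grenoble process.

\section{An Extension with Primitive QC-QCs}

For $r\geq2$, let $\mathcal L_r$ be the language extended with a constant for every pure \textbf{QC-QC} $w$ on qubit registers with $t\leq r$ slots. This constant has a type $\bigotimes_{j\leq t}(\q^{n_j}\lolli\q^{m_j})\lolli\q^{n'}\lolli\q^{m'}$, is controllable, and is interpreted by $w$. By discarding outputs, $\mathcal L_r$ defines every \textbf{QC-QC} with at most $r$ slots.

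\begin{theorem}[Primitives of bounded arity]\label{thm:ext}
\leavevmode
\begin{enumerate}
\item For $N\geq3$, both parts of Theorem~\ref{thm:main} hold for $\mathcal L_{N-1}$ with the constant $1/(N-1)$.
\item For all $N$ and all $r\geq2$, Theorem~\ref{thm:main}(2) holds for $\mathcal L_r$ with the constant $r^{2(N-1)}/(N-1)!$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ext}.

\begin{remark}
We do not determine the base of the exponential in Theorem~\ref{thm:width}. We also do not treat the nonlinear extension of~\cite{BPP}, for which that paper gives only an operational semantics.
\end{remark}

\appendix

\section{Expressivity: Proofs}\label{app:exact}

\subsection{From Circuits to Terms}\label{app:terms}

We show that for every nested $u:X\to Y$ over $S$ there are a controllable term
\[
(x_i:\q^n\lolli\q^m)_{i\in S}\vdash M:\q^a\lolli\q^b
\]
and isometries $e:X\to[\q^a]$ and $e':Y\to[\q^b]$ with $[M]\circ e=e'\circ u$. Here $[M]$ is read as a process over $S$. An idle wire increases both $a$ and $b$, and a fresh output $\ket0$ increases $b$ alone.

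The CNOT gate is a $\qcase$ on the identity and the NOT gate. Every unitary is an exact product of CNOT and one-qubit gates~\cite{Barenco}. Hence every isometry between qubit registers is denoted by a controllable term. This handles isometries, and a call is an application of $x_i$ beside idle wires.

For a composition, let $M_0$ and $M_1$ represent the first and second factor. Make the input of $M_1$ at least as wide as the output of $M_0$, and insert between them an isometry $j$ with $je_0'=e_1$. For a direct sum, pad $M_0$ and $M_1$ to the same type and take $\lambda\pair{c,z}.\,\qcase\ c\ \{0\to M_0\mid1\to M_1\}\ z$. The branches have the same context because the summands have the same slots.

Finally, let $u:P\to F\otimes E$ be nested over $[N]$. Precompose $M$ with $e$. Postcompose it with a channel that sends $e'\rho e'^\dagger$ to $\Tr_E\rho$, which is an isometry followed by discarding qubits. Abstracting the $x_i$ gives a term that denotes $\smap_u$.

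\subsection{From Terms to Circuits}\label{app:relation}

\paragraph{Purification.}
To a derivation of $\Delta\vdash M:\tA$ we assign a space $E_M$ and a linear map $\widetilde M:[\Delta]\to[\tA]\otimes E_M$. For every rule except $\meas$, use the clause for $[\cdot]$ and tensor the spaces $E$ of the premises. Thus $E_M=\CC$ and $\widetilde M=[M]$ for controllable terms, and in particular for the branches of a $\qcase$. For $\meas\ M\ \{0\to M_0\mid1\to M_1\}$, take the space $E_M\otimes(E_{M_0}\oplus E_{M_1})$ and the map
\[
\bigl(\bra0\otimes\iota_0\widetilde M_0+\bra1\otimes\iota_1\widetilde M_1\bigr)\circ(\widetilde M\otimes1),
\]
where $\iota_0,\iota_1$ are the inclusions. Their ranges are orthogonal, so induction gives $\sem M=\Tr_{E_M}\circ\,\dbl(\widetilde M)$ for all terms.

\paragraph{The logical relation.}
An \emph{element} of $\tA$ is any process $a:X\to[\tA]\otimes Y$. A \emph{continuation} of $\tA$ is any process $c:[\tA]\otimes X'\to Y'$. The auxiliary spaces and the sets of slots are arbitrary, and slots are renamed apart when processes are composed or tensored. Write $a\perp c$ if $c\circ a:X\otimes X'\to Y\otimes Y'$ is nested. Define classes of elements as follows:
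\begin{itemize}
\item $\Rel_{\mathbf1}$ and $\Rel_\q$ consist of the nested elements;
\item $\Rel_{\tA\otimes\tB}=\{a\otimes b\mid a\in\Rel_\tA,\ b\in\Rel_\tB\}^{\perp\perp}$;
\item $\Rel_{\tA\lolli\tB}=\{f\mid \ev\circ(f\otimes a)\in\Rel_\tB\text{ for all }a\in\Rel_\tA\}$, where $\ev$ is evaluation.
\end{itemize}

\begin{lemma}\label{lem:ground}
For every type, $\Rel_\tA=\Rel_\tA^{\perp\perp}$. Moreover, $\Rel_{\q^k}$ consists exactly of the nested elements of $\q^k$.
\end{lemma}

\begin{proof}
Each $\Rel_\tA$ is the orthogonal of a class of continuations. For $\mathbf1$ and $\q$, take the identity. For $\otimes$ this holds by definition. For $\tA\lolli\tB$, take the continuations $c\circ\ev\circ(1\otimes a)$ with $a\in\Rel_\tA$ and $c\in\Rel_\tB^\perp$, using induction on the type.

The second claim is proved by induction on $k$. The generators $a\otimes b$ of $\Rel_{\q\otimes\q^{k-1}}$ are nested. So the identity continuation is orthogonal to them, and all of $\Rel_{\q^k}$ is nested. Conversely, the identity of $[\q^k]$ is a generator. Hence every $c\in\Rel_{\q^k}^\perp$ is itself nested, and is orthogonal to every nested element.
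\end{proof}

\begin{lemma}\label{lem:fundamental}
Let $x_1:\tA_1,\dots,x_k:\tA_k\vdash M:\tB$, and let $a_j\in\Rel_{\tA_j}$ for all $j$. Then $\widetilde M\circ(a_1\otimes\dots\otimes a_k)\in\Rel_\tB$, with $E_M$ counted in the auxiliary output.
\end{lemma}

\begin{proof}
By induction on the derivation. Variables, exchange, abstraction, application and pairing follow from the definitions. The constants follow because isometries are nested. In the remaining cases, let $p$ be the element obtained from the first premise.

\emph{Sequencing.} Let $f\in\Rel_\tB$ come from the second premise and let $c\in\Rel_\tB^\perp$. Then $c\circ(p\otimes f)=p\otimes(c\circ f)$ is nested. So $p\otimes f\in\Rel_\tB^{\perp\perp}=\Rel_\tB$.

\emph{Pair elimination.} Let $M'$ be the body, and let $\gamma$ be the tensor product of the elements for its other variables. Let $c\in\Rel_\tB^\perp$. By induction, $c\circ\widetilde{M'}\circ(\gamma\otimes1)$ is orthogonal to every generator $a\otimes b$ of the tensor type. Hence it is orthogonal to $p$.

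\emph{Measurement.} The branches give elements $f_0,f_1\in\Rel_\tB$. They have the same slots and the same input, because the branches have the same context. For $c\in\Rel_\tB^\perp$, composing the whole element with $c$ gives
\[
\bigl((c\circ f_0)\oplus(c\circ f_1)\bigr)\circ(p\otimes1),
\]
where we identify $\CC^2\otimes X$ with $X\oplus X$. This process is nested.

\emph{Quantum case.} The branches give $f_0,f_1\in\Rel_{\tA\lolli\q^n}$ with the same slots, input and output. Let $a\in\Rel_\tA$. By Lemma~\ref{lem:ground}, the processes $u_b=\ev\circ(f_b\otimes a)$ are nested. Evaluating the whole element on $a$ gives $(u_0\oplus u_1)\circ(p\otimes1)$. This is nested, so it lies in $\Rel_{\q^{n+1}}$ by Lemma~\ref{lem:ground}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
One direction is Appendix~\ref{app:terms}. For the other, let $M$ be closed of type~\eqref{eq:type}. Let $\xi_i$ be the element of $\q^n\lolli\q^m$ over $\{i\}$ that sends $A_i$ to the corresponding vector of $I^*\otimes O$. Then $\ev\circ(\xi_i\otimes a)=(A_i\otimes1)\circ a$, so $\xi_i\in\Rel_{\q^n\lolli\q^m}$. Evaluate $\widetilde M$ on $\xi_1\otimes\dots\otimes\xi_N$ and then on $1_P\in\Rel_{\q^{n'}}$. By the two lemmas, the result is a nested circuit $u:P\to F\otimes E_M$. By purification, $M$ denotes $\smap_u$.
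\end{proof}

\subsection{Process Matrices}

We use the uniqueness of purifications: if $\psi\in Z\otimes X$ and $\psi'\in Z\otimes X'$ have the same marginal on $Z$, and $\dim X'\geq\dim X$, then an isometry $X\to X'$ sends $\psi$ to $\psi'$.

\begin{lemma}\label{lem:marginal}
Let $\psi\in Z\otimes X$ have marginal $\rho$ on $Z$. As $u$ ranges over the nested circuits over $S$ with input $X$, the marginal of $u*\psi$ on $H_S\otimes Z$ ranges over exactly the $W\in\Cone_S(Z)$ with $\tau_SW=\rho$.
\end{lemma}

\begin{proof}
An isometry preserves the marginal. A call to slot $i$ gives $R\otimes1_{O_i}$, where $R$ is the marginal of $\psi$ on $Z\otimes I_i$. A direct sum adds marginals. Finally, $(v\circ u)*\psi=v*(u*\psi)$. By induction on $u$, every marginal has the stated form.

For the converse we use induction on $|S|$; the empty case is trivial. If $S=\{i\}$ and $W=R\otimes1_{O_i}$, then a purification of $R$ also purifies $\rho$. Reach it from $\psi$ by an isometry and call slot $i$.

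If $|S|\geq2$, write $W=\sum_jW_j$ as in~\eqref{eq:cone}, where $W_j$ belongs to the partition $(K_j,K_j')$. Choose purifications $\psi_j$ of $\tau_SW_j$ in large spaces. An isometry $V$ sends $\psi$ to $\bigoplus_j\psi_j$. By induction, some $u_j$ over $K_j$ turns $\psi_j$ into a purification of $\tau_{K_j'}W_j$. Some $v_j$ over $K_j'$ then turns it into a purification of $W_j$. Take $u=(\bigoplus_jv_j\circ u_j)\circ V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sdp}]
Apply the lemma to $\psi=\sum_p\ket p\ket p$. Necessity is immediate. For sufficiency, the lemma gives a purification of $\Tr_FW$, and a final isometry turns it into a purification of $W$. A finite sum of closed convex cones of positive operators is closed and convex, so each $\Cone_S(Z)$ is closed and convex. The normalization fixes $\Tr W$, which gives compactness.
\end{proof}

\subsection{Details on the Examples}

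In both examples we use that, in a sum of positive operators, the range of each summand lies in the range of the sum.

\paragraph{Example~\ref{ex:switch}.}
Give the term the input $\ket0$ and discard its output. With $\eta=\ket{00}+\ket{11}$, the range of the resulting process matrix $W$ consists of the vectors
\[
\ket0_{I_1}\,\eta_{O_1I_2}\,\theta_{O_2O_3}\ket0_{I_3}+\ket0_{I_2}\,\eta_{O_2I_1}\,\theta_{O_1O_3}\ket1_{I_3}\qquad(\theta\in\CC^2\otimes\CC^2).
\]
For a \textbf{QC-QC} with memory the six branches are orthogonal, and there is no branching after the second call. So we would have $W=\sum_\pi W_\pi$, with $W_\pi=R\otimes1_{O_{\pi_3}}$ and $\Tr_{I_{\pi_3}}R=R'\otimes1_{O_{\pi_2}}$ for positive $R,R'$ depending on $\pi$.

Every nonzero vector above has a component with $O_1=1$ and one with $O_2=1$. Hence $W_\pi=0$ unless $\pi_3=3$. Let $\pi=(1,2,3)$. No vector above has a component with $(I_1,O_2)=(1,0)$, so $R'$ has no weight on $I_1=1$. But every nonzero vector above has a component with $I_1=1$, so $W_\pi=0$. The order $(2,1,3)$ is symmetric. Thus $W=0$, a contradiction.

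\paragraph{Example~\ref{ex:grenoble}.}
Write vectors in the order $I_1I_2I_3$, $O_1O_2O_3$. The range $\mathcal V$ of the process matrix $W_{\mathrm G}$ is spanned by twelve vectors. They are
\[
\ket{\psi00}\ket{00o}+\ket{1\psi1}\ket{11o},\qquad
\bigl(\ket{\psi01}+\ket{1\psi0}\bigr)\ket{01o}\qquad(o=0,1)
\]
and their images under cyclic shifts of the slots. For a vector $v$ and a string $y$ of outputs, let $v[y]\in I_1\otimes I_2\otimes I_3$ be the component at $y$. Exactly two of the twelve vectors have a component at $100$, and exactly two at $101$. These components are
\[
\ket{0\psi0},\quad\ket{01\psi}+\ket{\psi01}\qquad\text{and}\qquad\ket{\psi11},\quad\ket{1\psi0}+\ket{01\psi}.
\]
They are linearly independent: apply $\bra1\otimes1\otimes\bra0$, then $1\otimes\bra{01}$, and then look at the third qubit. Every nonconstant string is a shift of $100$ or $101$. So if $v\in\mathcal V$ vanishes at a nonconstant string $y$, then no spanning vector with a component at $y$ occurs in $v$.

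Suppose that $r\otimes\ket0_{O_3}$ and $r\otimes\ket1_{O_3}$ both lie in $\mathcal V$. We claim that
\begin{equation}\label{eq:grenoble}
r[10]=0,\qquad\text{and}\qquad r[00]=0\iff r[11]=0 .
\end{equation}
The vector $r[10]$ lies in the span of each of the two pairs above, so it is zero. If $r[11]=0$, then $r\otimes\ket0$ vanishes at $110$, $011$ and $101$. Every spanning vector with a component at $000$ also has one at one of these strings, so $r[00]=0$. If $r[00]=0$, then $r\otimes\ket1$ vanishes at $001$, $100$ and $010$, and hence in the same way at $111$. This proves~\eqref{eq:grenoble}.

Assume that $W_{\mathrm G}\in\Cone_{[3]}(\CC)$. Unfolding~\eqref{eq:cone}, it is a sum of positive operators that, up to a cyclic shift, have the form $R\otimes1_{O_3}$ with
\[
\Tr_{I_3}R\in\Cone_{\{1,2\}}(\CC)\qquad\text{or}\qquad\Tr_{I_3}R=R'\otimes1_{O_j}\ \text{ for some }j\in\{1,2\}.
\]
Let $t_{y_1y_2}$ be the trace of the diagonal block of $R$ at $(O_1,O_2)=(y_1,y_2)$. By~\eqref{eq:grenoble}, $t_{10}=0$, and $t_{00}=0$ if and only if $t_{11}=0$. In the first case the four traces are equal. In the second, $t_{y_1y_2}$ does not depend on $y_j$. In both cases all four vanish, so $R=0$. Thus $W_{\mathrm G}=0$, a contradiction.

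\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{The Implementation}\label{app:impl}

To implement $\smap_w$ with probability $p$, it suffices to find a nested $u$ and a contraction $C$ with $C\circ u=\sqrt p\,w$. Indeed, after enlarging $E$, the map $C$ is the $\ket0$ component of an isometry into $\CC^2\otimes F\otimes E$, and Theorem~\ref{thm:exact} applies.

Let $w$ be as in Definition~\ref{def:qcqc}. Define nested circuits $u_K$ over $[N]\setminus K$, with input $X_K$, by
\[
u_{[N]}=1,\qquad u_K=\Bigl(\bigoplus_{l\notin K}u_{K\cup\{l\}}\circ\iota_l\circ(A_l\otimes1)\Bigr)\circ V_K ,
\]
where $\iota_l$ includes the $l$-th summand in $X_{K\cup\{l\}}$. Then $u_\emptyset=\sum_\pi b_\pi\otimes\ket\pi$. Let $\Pi_k$ project onto the $k$-th summand of $X_{[N]}$, so that $\Pi_{\pi_N}b_\pi=b_\pi$. Exactly $(N-1)!$ orders end with $k$. Hence
\[
C=\frac1{\sqrt{(N-1)!}}\,V_{[N]}\sum_k\Pi_k\otimes\sum_{\pi:\,\pi_N=k}\bra\pi
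\]
is a contraction, and $C\circ u_\emptyset=w/\sqrt{(N-1)!}$. This proves part (1).

\subsection{The Relay}

Take qubit registers $L$, $D$ and $G$, with $\dim L>N$, $\dim D=d$ and $\dim G=g$. They hold a label, data, and a message for the global future. Put
\[
P=I=L\otimes D,\qquad O=L\otimes D\otimes G,\qquad F=L\otimes D\otimes G^{\otimes N}.
\]
Let $G_K$ be the product of the copies of $G$ output by the slots in $K$. The memories are $Z_{K,l}=G_K\otimes E_{|K|}$, and $E=E_N$. Each $E_j$ has a distinguished unit vector, which we omit from the notation. Write $(k;v)$ for the vector $v$ in the $k$-th summand of a direct sum. For $\varphi\in D\otimes G_K$, $k\in K$ and $l\in[N]\setminus K$, set
\[
V_\emptyset:\ket l\varphi\mapsto(l;\ket0\varphi),\qquad
V_K:(k;\ket l\varphi)\mapsto(l;\ket k\varphi),\qquad
V_{[N]}:(k;\ket0\varphi)\mapsto\ket k\varphi .
\]
These maps are isometric where they are defined. Extend them to isometries by choosing $E_0,\dots,E_N$ large enough, in this order. The resulting \textbf{QC-QC} is the \emph{relay} $\mathcal R$.

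Let $\mathcal Z$ be the set of pairs $z=(\pi,U)$, where $\pi\in\Ord([N])$ and each of $U_1,\dots,U_N$ is one of the $d^2$ Pauli operators on $D$. Put $\pi_0=\pi_{N+1}=0$ and $U_\pi=U_{\pi_N}\cdots U_{\pi_1}$. With $\Sigma$ the cyclic shift of $L$, define unitaries on $L\otimes D$ by
\begin{equation}\label{eq:inputs}
A^z_{\pi_j}=\Sigma^{\pi_{j+1}-\pi_{j-1}}\otimes U_{\pi_j}.
\end{equation}
Each turns the name of its predecessor into the name of its successor. So for $\gamma_i\in G$ and $\varphi\in D$, the pure relay applied to the operators $A_i^z\otimes\gamma_i$ acts by
\begin{equation}\label{eq:relay}
\ket{\pi_1}\varphi\ \longmapsto\ \ket{\pi_N}\otimes U_\pi\varphi\otimes\gamma_1\otimes\dots\otimes\gamma_N .
\end{equation}

\subsection{A Bound on Amplitudes}\label{app:amplitude}

In this subsection every slot has input and output $L\otimes D$. For a process $u:L\otimes D\to L\otimes D\otimes E$ over $[N]$, with $E$ arbitrary, define vectors of $E$ by
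\[
\phi_{z}(u)=\frac1d\Tr_D\bigl[U_\pi^\dagger\,\bra{\pi_N}u(A^z)\ket{\pi_1}\bigr],\qquad
\Phi(u)=\EE_{z\in\mathcal Z}\,\phi_z(u).
\]

Let $s=|S|$. A \emph{comb} of order $\sigma\in\Ord(S)$ is a process $C_s(A_{\sigma_s}\otimes1)\cdots C_1(A_{\sigma_1}\otimes1)C_0$ in which the $C_j$ are contractions. A construction of a nested circuit $u$ gives a decomposition $u=\sum_\sigma u_\sigma$, where $u_\sigma$ is a comb of order $\sigma$. An isometry or a call is its own only component. We set $(u\oplus v)_\sigma=u_\sigma\oplus v_\sigma$ and $(v\circ u)_{\sigma\sigma'}=v_{\sigma'}\circ u_\sigma$, the other components of a composition being zero. From now on, a nested circuit comes with a fixed construction.

\begin{lemma}[Wrong orders]\label{lem:wrong}
If $v$ is a comb of order $\sigma\neq\pi$, then $\|\EE_U\,\phi_{(\pi,U)}(v)\|\leq1/d$.
\end{lemma}

\begin{proof}
There are consecutive slots $a=\pi_j$ and $b=\pi_{j+1}$ such that $b$ precedes $a$ in $\sigma$. Fix all the other $U_i$. Up to a fixed unitary on the left, the operator under the partial trace is
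\[
(U_a^\dagger U_b^\dagger\otimes1)\,C''\,(U_a\otimes1)\,C'\,(U_b\otimes1)\,C ,
\]
where $C,C',C''$ are contractions that do not depend on $U_a,U_b$. Expand $C''=\sum_QQ\otimes C_Q$ over the Pauli operators $Q$. Then $\sum_QC_QC_Q^\dagger=\frac1d\Tr_D(C''C''^\dagger)\leq1$. Averaging over $U_a$ turns the first three factors into $1\otimes C_{U_b}$. So the average over $U_a$ and $U_b$ is
\[
\frac1{d^2}\sum_Q(1\otimes C_Q)\cdot C'(Q\otimes1)C .
\]
The sum is the product of a row of norm at most $1$ and a column of $d^2$ contractions, which has norm at most $d$. Finally, $\frac1d\Tr_D$ does not increase the operator norm.
\end{proof}

We now treat the components with the right order. Let $u:X\to Y$ be nested over $S\neq\emptyset$. Fix $U$, and nonempty sets $\Lambda,\Lambda'\subseteq\{0,\dots,N\}$ of possible predecessors and successors. For $a\in\Lambda$, $\sigma\in\Ord(S)$ and $b\in\Lambda'$, define the operators $A^{a\sigma b}$ by~\eqref{eq:inputs} along $\sigma$, with $\sigma_0=a$ and $\sigma_{s+1}=b$. Let $D'$ be a copy of $D$, and let $\overline{U_\sigma}$ be the complex conjugate of $U_{\sigma_s}\cdots U_{\sigma_1}$, acting on $D'$. The \emph{transfer operator}
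\[
T_{\Lambda,\Lambda'}(u)=\sum_{a\in\Lambda,\ b\in\Lambda'}\ \sum_{\sigma\in\Ord(S)}
u_\sigma(A^{a\sigma b})\otimes\overline{U_\sigma}\otimes\ket{\sigma_s,b}\bra{a,\sigma_1}
\]
maps $X\otimes D'\otimes\CC^{\Lambda\times S}$ to $Y\otimes D'\otimes\CC^{S\times\Lambda'}$. Put
\[
\kappa(u)=\max_{U,\Lambda,\Lambda'}\frac{\|T_{\Lambda,\Lambda'}(u)\|}{\sqrt{|\Lambda|\,|\Lambda'|}} .
\]
We will use that the norm of a block matrix is at most the norm of any matrix of upper bounds for the norms of its blocks.

\begin{lemma}\label{lem:amplitude}
For $u$ over $[N]$, we have $\|\Phi(u)\|\leq\kappa(u)/(N-1)!+N!/d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wrong}, the terms $\phi_{(\pi,U)}(u_\sigma)$ with $\sigma\neq\pi$ contribute at most $N!/d$. Let $\Omega\in D\otimes D'$ be the normalized maximally entangled vector. It satisfies $\bra\Omega B\otimes\overline{U_\pi}\ket\Omega=\frac1d\Tr(U_\pi^\dagger B)$. Hence, for each $U$,
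\[
\sum_\pi\phi_{(\pi,U)}(u_\pi)=\bra y\,T_{\{0\},\{0\}}(u)\,\ket x,\qquad
x=\sum_{i\in[N]}\ket i\,\Omega\,\ket{0,i},\quad y=\sum_{k\in[N]}\ket k\,\Omega\,\ket{k,0}.
\]
Both vectors have norm $\sqrt N$. So these terms contribute at most $N\kappa(u)/N!$.
\end{proof}

\begin{lemma}\label{lem:kappa}
A nested circuit $u$ over $s\geq1$ slots satisfies $\kappa(u)^2\leq(s-1)!$.
\end{lemma}

\begin{proof}
By induction on the construction. For a call, $T_{\Lambda,\Lambda'}$ is a $|\Lambda'|\times|\Lambda|$ block matrix of contractions, so $\kappa\leq1$. Composing with an isometry does not increase $\kappa$. The transfer operator of a direct sum is the direct sum of the transfer operators, so $\kappa(u\oplus v)=\max(\kappa(u),\kappa(v))$.

Let $u$ and $v$ be over disjoint nonempty sets $K$ and $K'$, of sizes $k$ and $k'$. Then
\[
T_{\Lambda,\Lambda'}(v\circ u)=T_{K,\Lambda'}(v)\;T_{\Lambda,K'}(u).
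\]
Indeed, the shared register $\CC^{K\times K'}$ forces the predecessor of $v$ to be the last slot of $u$, and the successor of $u$ to be the first slot of $v$. Therefore
\[
\kappa(v\circ u)^2\leq kk'\,\kappa(u)^2\kappa(v)^2\leq k!\,k'!\leq(s-1)!,
\]
because $\binom sk\geq s$ for $1\leq k\leq s-1$.
\end{proof}

\subsection{The Test}

To observe $\Phi$, we run all $z\in\mathcal Z$ in superposition. Each slot then holds a copy of $z$, which must reach the final measurement through the program under test. We protect that copy with a random unitary.

Let $u:P\to F\otimes E$ be a process with the slots of the relay. For a basis vector $h$ of $G^{\otimes N}$, put $u^h(A)=u\bigl((A_i\otimes\ket{h_i})_i\bigr)$, and count $G^{\otimes N}$ in its environment. Then $\Phi(u^h)$ is defined. If $u$ is nested then so is $u^h$, since each call becomes a call followed by an isometry.

\begin{lemma}\label{lem:test}
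Let $g>|\mathcal Z|$. There is a test that $\mathcal R$ passes with probability $1$ and that has the following property. If $u$ sends isometries with side wires to isometries, then $\smap_u$ passes with probability at most
\[
\max_h\|\Phi(u^h)\|^2+2N|\mathcal Z|/g .
\]
\end{lemma}

\begin{proof}
Identify $\mathcal Z$ with a subset of the basis of $G$. Let $J_0=D'$ and $J_i=\CC^{\mathcal Z}$ for $i\in[N]$. Draw independent Haar unitaries $B_1,\dots,B_N$ on $G$. The input state is
\[
|\mathcal Z|^{-1/2}\sum_z\ket{\pi_1}\,\Omega\,\ket z^{\otimes N}.
\]
Slot $i$ receives the isometry $\sum_zA_i^z\otimes B_i\ket z\bra z$ from $I\otimes J_i$ to $O$. The effect is the projector onto the unit vector
\[
y_B=|\mathcal Z|^{-1/2}\sum_z\ket{\pi_N}\otimes(U_\pi\otimes1)\Omega\otimes B_1\ket z\otimes\dots\otimes B_N\ket z .
\]
By Carath\'eodory's theorem, the average over $B$ equals a finite mixture of tests. Such a mixture is a test, since its label can be shared among the $J_i$. By~\eqref{eq:relay}, the relay passes with probability $1$.

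For $u$, the output is the unit vector
\[
\Psi_B=|\mathcal Z|^{-1/2}\sum_zu\bigl((A_i^z\otimes B_i\ket z)_i\bigr)\ket{\pi_1}\,\Omega .
\]
Put $f(B,B')=\langle y_{B'}|\Psi_B\rangle\in E$. The probability of passing is
\[
\EE\|f(B,B)\|^2=\|\EE f(B,B)\|^2+\operatorname{Var}f(B,B).
\]

\emph{The mean.} We have $\EE\,B_i\ket z\bra{z'}B_i^\dagger=\delta_{zz'}1_G/g$. By multilinearity, $\EE f(B,B)=\EE_h\bra h\Phi(u^h)$ with $h$ uniform. Its norm is at most $\max_h\|\Phi(u^h)\|$.

\emph{The variance.} By the Efron--Stein inequality, applied to each coordinate of $E$, the variance is at most the sum over $i$ of the expected variance in $B_i$ alone. Fix $B_j=B_j'$ for $j\neq i$. Then $f=\Gamma(B_i\otimes\overline{B_i'})$ for a linear map $\Gamma$ with values in $E$. Let $\|\Gamma\|_2$ be its Hilbert--Schmidt norm.

The representation $B_i\otimes\overline{B_i'}$ of $\mathrm U(g)\times\mathrm U(g)$ is irreducible of dimension $g^2$. By Schur orthogonality, $\EE\|f\|^2=\|\Gamma\|_2^2/g^2$ when $B_i$ and $B_i'$ are independent. The representation $B_i\otimes\overline{B_i}$ of $\mathrm U(g)$ is the sum of the trivial one and an irreducible one of dimension $g^2-1$. So when $B_i'=B_i$, the variance is at most $\|\Gamma\|_2^2/(g^2-1)$. This is at most twice the second moment in the independent case.

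It remains to bound that moment. Let $\Pi$ project the $i$-th copy of $G$ onto $\CC^{\mathcal Z}$. The vector $y_{B'}$ lies in the range of $B_i'\Pi B_i'^\dagger$, so $\|f\|^2\leq\bra{\Psi_B}B_i'\Pi B_i'^\dagger\ket{\Psi_B}$. The average of the right side over an independent $B_i'$ is $|\mathcal Z|/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:exact}, a definable supermap is $\smap_u$ with $u$ nested. By Lemmas~\ref{lem:amplitude}, \ref{lem:kappa} and~\ref{lem:test}, it passes with probability at most
\[
\Bigl(\frac1{\sqrt{(N-1)!}}+\frac{N!}d\Bigr)^2+\frac{2N\cdot N!\,d^{2N}}g .
\]
We may assume $\varepsilon\leq1$. Take the least powers of two with $d\geq6N!/\varepsilon$ and $g\geq4N\cdot N!\,d^{2N}/\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:width}}\label{app:width}

\subsection{The Implementation}

Let $\omega\in I\otimes I$ be the normalized maximally entangled vector. The process $u(A)=1_P\otimes\bigotimes_i(1\otimes A_i)\omega$ is nested. The contraction $B=\bra\omega\otimes1_O$, from $I\otimes(I\otimes O)$ to $O$, satisfies $B\bigl(\varphi\otimes(1\otimes A_i)\omega\bigr)=2^{-n}A_i\varphi$. For a pure \textbf{QC-QC} $w$, let $C=w(B,\dots,B)$, with the factors $I\otimes O$ as side wires. Then $C$ is a contraction and $C\circ u=2^{-nN}w$. We conclude as in Appendix~\ref{app:impl}.

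\subsection{A Product Rule}

Let $\pair{\cdot,\cdot}$ be the trace inner product. For Hermitian operators $\Theta'$ on $H_S\otimes Z$ and $\Theta$ on $Z$, write $\Theta'\preceq_S\Theta$ if
\[
\pair{\Theta',W}\leq\pair{\Theta,\tau_SW}\qquad\text{for all }W\in\Cone_S(Z).
\]
For $S=\emptyset$ this says $\Theta'\leq\Theta$. For $S=\{i\}$ it says $\Tr_{O_i}\Theta'\leq\Theta\otimes1_{I_i}$. By Lemma~\ref{lem:marginal}, every positive operator on $Z$ is $\tau_SW$ for some $W\in\Cone_S(Z)$. So $0\leq\Theta'\preceq_S\Theta$ implies $\Theta\geq0$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $\Theta'\preceq_S\Theta$, $S=K\sqcup K'$ and $\delta>0$. Then $\Theta'\preceq_{K'}\Theta''\preceq_K\Theta+\delta1$ for some $\Theta''$.
\end{lemma}

\begin{proof}
If $K$ is empty take $\Theta''=\Theta$, and if $K'$ is empty take $\Theta''=\Theta'$. Otherwise let $\mathcal A=\Cone_{K'}(H_K\otimes Z)$ and $\mathcal B=\tau_{K'}^{-1}(\Cone_K(Z))$. A star denotes a dual cone or an adjoint. By~\eqref{eq:cone},
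\[
\tau_S^*\Theta-\Theta'\in(\mathcal A\cap\mathcal B)^*=\overline{\mathcal A^*+\mathcal B^*}.
\]
The cone $\mathcal A^*$ contains all positive operators. So adding $\tau_S^*(\delta1)$, a positive multiple of the identity, removes the closure. Since $\tau_{K'}$ is surjective, $\mathcal B^*=\tau_{K'}^*(\Cone_K(Z)^*)$. Thus
\[
\tau_S^*(\Theta+\delta1)-\Theta'=a+\tau_{K'}^*b\qquad\text{with }a\in\mathcal A^*,\ b\in\Cone_K(Z)^*.
\]
Take $\Theta''=\tau_K^*(\Theta+\delta1)-b$.
\end{proof}

\begin{lemma}[Product rule]\label{lem:product}
If $0\leq\Theta_j'\preceq_{S_j}\Theta_j$ for $j=1,2$, then $\Theta_1'\otimes\Theta_2'\preceq_{S_1\sqcup S_2}\Theta_1\otimes\Theta_2$.
\end{lemma}

\begin{proof}
By induction on the size of $S=S_1\sqcup S_2$. For $|S|\leq1$, tensor the two inequalities between positive operators. Otherwise, let $W$ lie in the summand of~\eqref{eq:cone} for $(K,K')$. Let $\Theta_j''\geq0$ be given by Lemma~\ref{lem:interpolation} for the induced partition of $S_j$. The induction hypothesis for $K'$, and then for $K$, gives
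\[
\pair{\Theta_1'\otimes\Theta_2',W}\leq\pair{\Theta_1''\otimes\Theta_2'',\tau_{K'}W}
\leq\pair{(\Theta_1+\delta1)\otimes(\Theta_2+\delta1),\tau_SW}.
\]
Let $\delta$ tend to $0$.
\end{proof}

\subsection{Copies of the Grenoble Process}

By Example~\ref{ex:grenoble}, $W_{\mathrm G}$ lies outside the compact convex set $\{W\in\Cone_{[3]}(\CC)\mid\tau_{[3]}W=1\}$ for qubit slots. All these operators have the same trace, so a separating functional can be shifted by a multiple of the identity. We obtain $\Theta\geq0$ and $c<1$ with $\pair{\Theta,W_{\mathrm G}}=1$ and $\Theta\preceq_{[3]}c$.

Fix a type~\eqref{eq:type} and let $t=\lfloor N/3\rfloor$; we may assume $t\geq1$. Consider the \textbf{QC-QC} that runs $t$ Grenoble processes in series on the first qubits of the first $3t$ slots, and then calls the remaining slots. It sets all other slot inputs to $\ket0$, discards $P$ and all other slot outputs, and returns $\ket{0\cdots0}$.

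Suppose that a term implements it with probability $p$. Give this term $3t$ qubit channels, widened by discarding the extra inputs and appending outputs $\ket0$, and fixed channels in the remaining slots. The resulting term denotes a nested supermap by Theorem~\ref{thm:exact}. Fix its input, and discard its output and its flag. This gives $W\in\Cone_{[3t]}(\CC)$ with $\tau_{[3t]}W=1$ and $W\geq p\,W_{\mathrm G}^{\otimes t}$. By Lemma~\ref{lem:product},
\[
p\leq\pair{\Theta^{\otimes t},W}\leq c^t .
\]
This completes the proof of Theorem~\ref{thm:width}.

\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

\subsection{The Implementation in $\mathcal L_{N-1}$}

We record only the first slot. Let $w$ be as in Definition~\ref{def:qcqc}. For $l\in[N]$, the maps $b_{K,j}$ with $l\in K$ form a pure \textbf{QC-QC} $w_l:X_{\{l\}}\to X_{[N]}$ over $[N]\setminus\{l\}$. Its isometries are restrictions of the $V_K$, and its last isometry is an inclusion. Put
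\[
u=\Bigl(\bigoplus_lw_l\circ(A_l\otimes1)\Bigr)\circ V_\emptyset=\sum_\pi b_\pi\otimes\ket{\pi_1},\qquad
C=\frac1{\sqrt{N-1}}\,V_{[N]}\sum_k\Pi_k\otimes\sum_{l\neq k}\bra l .
\]
Then $C$ is a contraction and $C\circ u=w/\sqrt{N-1}$. By enlarging its memories, each $w_l$ extends to a pure \textbf{QC-QC} between qubit registers. So the translation of Appendix~\ref{app:terms} applies, with the $w_l$ as further base cases.

\subsection{From Terms to Circuits}

Define \emph{$r$-nested} circuits by adding one clause to Definition~\ref{def:nested}. If $w$ is a pure \textbf{QC-QC} with $t\leq r$ slots of any dimensions, and $u_1,\dots,u_t$ are $r$-nested over disjoint sets, then $w(u_1,\dots,u_t)$ is $r$-nested. Composition is a special case of this clause. By induction, $r$-nested circuits send isometries with side wires to isometries.

Appendix~\ref{app:relation} applies with this class in place of the nested circuits. We only have to check Lemma~\ref{lem:fundamental} for a new constant $w$. By biorthogonality, applied to one tensor factor at a time, it suffices to evaluate $w$ on $f_1\otimes\dots\otimes f_t$ with $f_j\in\Rel_{\q^{n_j}\lolli\q^{m_j}}$. Evaluating $f_j$ on the identity gives an $r$-nested circuit $u_j:I_j\otimes X_j\to O_j\otimes Y_j$. The result of $w$ is then $w^+(u_1,\dots,u_t)$. Here $w^+$ is the pure \textbf{QC-QC} that acts as $w$, stores $X_j$ until slot $j$ is called, and stores $Y_j$ afterwards. Hence every supermap definable in $\mathcal L_r$ is $\smap_u$ for an $r$-nested $u$.

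In the new clause we may assume that every $u_j$ has a nonempty set of slots. Otherwise $u_j$ is an isometry and can be absorbed into $w$, leaving a pure \textbf{QC-QC} with one slot fewer. Its memories are $Z_{K,l}\oplus Z_{K\cup\{j\},l}$. Its isometry at $K$ applies $V_K$ to $X_K$, then $u_j$ to the $j$-th summand, then $V_{K\cup\{j\}}$ to $X_{K\cup\{j\}}$.

\subsection{The Bounds}

Let $u=w(u_1,\dots,u_t)$, where $u_j$ is over a set $K_j$ of size $k_j\geq1$, and let $s=\sum_jk_j$. The process $w$ is a sum of combs $w_\beta$, for $\beta\in\Ord([t])$. Substituting components of the $u_j$ into $w_\beta$ gives the components $u_\sigma$ for which $\sigma$ lists the sets $K_j$ one after another in the order $\beta$. The other components are zero. All of them are combs, so Lemmas~\ref{lem:amplitude} and~\ref{lem:test} still apply. Since $d$ and then $g$ can be taken arbitrarily large, it remains to bound $\kappa$.

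The case $t=1$ does not increase $\kappa$. For $t\geq2$ we have $T_{\Lambda,\Lambda'}(u)=\sum_\beta T_\beta$. As in Lemma~\ref{lem:kappa}, $T_\beta$ is a product of contractions and of the operators $T_{K_{\beta_{j-1}},K_{\beta_{j+1}}}(u_{\beta_j})$, with $K_{\beta_0}=\Lambda$ and $K_{\beta_{t+1}}=\Lambda'$. Hence
\[
\|T_\beta\|\leq\sqrt{\frac{|\Lambda|\,|\Lambda'|}{k_{\beta_1}k_{\beta_t}}}\ \prod_jk_j\,\kappa(u_j).
\]
Moreover, $T_\beta$ is supported on the block where the first slot is in $K_{\beta_1}$ and the last slot is in $K_{\beta_t}$. Let $\lambda$ be the norm of the $t\times t$ matrix with zero diagonal and other entries $(k_ik_j)^{-1/2}$. Then
\begin{equation}\label{eq:substitution}
\kappa(u)\leq(t-2)!\ \lambda\prod_jk_j\,\kappa(u_j).
\end{equation}
The matrix is symmetric and nonnegative, so $\lambda$ is at most its largest row sum.

\paragraph{Part (1).}
Every circuit over $k$ slots satisfies $\kappa\leq(k-1)!$. For $k=1$ this is the bound for a call. For $k\geq2$, a block of the transfer operator is a sum of $(k-2)!$ contractions if its first and last slots differ, and is zero otherwise.

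We show that $\kappa(u)\leq(N-1)!/\sqrt{N-1}$ for every $(N-1)$-nested $u$ over $[N]$. By induction on the construction, only the new clause with $2\leq t\leq N-1$ needs checking. There~\eqref{eq:substitution} gives $\kappa(u)\leq(t-2)!\,\lambda\prod_jk_j!$.
\begin{itemize}
\item If $t=2$, then $k_1!\,k_2!\leq(N-1)!$ and $\lambda=(k_1k_2)^{-1/2}\leq(N-1)^{-1/2}$.
\item If $t\geq3$ and $N\geq5$, use $\lambda\leq t-1$ and $\prod_jk_j!\leq(N-t+1)!$. We get
\[
\kappa(u)\leq N!\Big/\binom N{t-1}\leq2\,(N-2)!\leq\sqrt{N-1}\,(N-2)! .
\]
\item If $t=3$ and $N=4$, the sizes are $1,1,2$. So $\lambda\leq1+1/\sqrt2$ and $\kappa(u)\leq2+\sqrt2<3!/\sqrt3$.
\end{itemize}

\paragraph{Part (2).}
We show by induction that $\kappa(u)^2\leq r^{2(s-1)}(s-1)!$ for every $r$-nested $u$ over $s\geq1$ slots. Again only the new clause with $t\geq2$ needs checking. Let $k_1,k_2$ be the two smallest sizes, so that $\lambda\leq(t-1)/\sqrt{k_1k_2}$. By~\eqref{eq:substitution},
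\[
\kappa(u)^2\leq(t-1)!^2\;r^{2(s-t)}\;k_1!\,k_2!\prod_{j\geq3}k_j\cdot k_j!\ \leq\ r^{2(s-1)}(s-1)! .
\]
The last step uses $(t-1)!\leq r^{t-1}$, then $k_1!\,k_2!\leq(k_1+k_2-1)!$, and then $a!\cdot k\cdot k!\leq(a+k)!$ for $a\geq1$. This completes the proof of Theorem~\ref{thm:ext}.

\end{document}
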